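\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\GS}{\mathscr{G}}
\newcommand{\med}{\mathcal{S}^{\rm med}_{\pi/2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\LIM}{LIM}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\title{Modular resurgence, functional equations, and a converse theorem for $q$-Pochhammer symbols}
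\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fantini and Rella obtained pairs of modular resurgent series from sums of $q$-Pochhammer symbols weighted by a primitive odd character. These support their conjectures on median resummation and quantum modularity, which have so far been verified family by family. We treat every $q$-series whose Dirichlet series has a functional equation, with arbitrary gamma factors. A single tower of Borel poles forces the shape of that equation. The summability conjecture and the pairing of series follow, and quantum modularity of the pair holds exactly under an explicit condition on poles. Without a functional equation, both conjectures fail. We then prove a converse to the construction of Fantini and Rella: in weight zero, every such series with multiplicative coefficients bounded in mean square and a radial pole is a finite sum of $q$-Pochhammer symbols, and we list them all. Finally, we show that the spectral trace of local $\mathbb{P}^{m,n}$ is modular resurgent for exactly nine pairs $m\le n$, of which two were known.
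\end{abstract}

\section{Introduction}

The expansion of a $q$-series at a root of unity usually diverges, and the singularities of its Borel transform often reflect a quantum modular transformation law in the sense of Zagier~\cite{Za}. Starting from the spectral trace of local $\mathbb{P}^2$~\cite{Re}, Fantini and Rella~\cite{FR1} singled out the \emph{modular resurgent series}. Their Borel singularities form one tower, each singularity carries only a Stokes constant, and these constants are the coefficients of an $L$-function. Here an $L$-function is an Euler product with a meromorphic continuation. Write $q=\re^{2\pi\ri y}$, and let $\tilde\g$ be the expansion of a $q$-series $\g$ as $y\to0$ in $\IH$. The theory is organized around two conjectures.

\begin{conjecture}[\cite{FR1}]\label{c1}
If the Dirichlet series of $\g$ is an $L$-function and $\tilde\g$ is modular resurgent, then $\g$ is the median resummation of $\tilde\g$.
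\end{conjecture}

\begin{conjecture}[\cite{FR1}]\label{c2}
If $\tilde\g$ is modular resurgent, then $\g$ is a holomorphic quantum modular form for a subgroup of $\mathsf{SL}_2(\Z)$.
\end{conjecture}

The main result of~\cite{FR2} is an infinite family of examples. For a primitive odd character $\chi$ modulo $N$ and $\zeta_N=\re^{2\pi\ri/N}$, the sums
\begin{equation}\label{eq:FR}
\sum_{j=1}^{N-1}\chi(j)\log(\zeta_N^j;q)_\infty\,,\qquad \sum_{j=1}^{N-1}\chi(j)\log(q^j;q^N)_\infty
\end{equation}
have modular resurgent expansions, and each generates the Stokes constants of the other. This pairing is called the \emph{modular resurgence paradigm}. Both sums are quantum modular for the group $\Gamma_N$ generated by
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \gamma_N=\begin{pmatrix}1&0\\N&1\end{pmatrix}.
\]
Median resummation was established in~\cite{FR2} for the first sum. The formula conjectured there for the second has been proved by Aljanabi and Mondal~\cite{AM}. Broadhurst and Dorigoni~\cite{BD} computed the transseries of Lambert series with two characters. The conjectures are also known for series attached to Maass forms and to Eichler integrals~\cite{FR1,MR}, and in vector-valued form for the families of~\cite{CCFR}. All of these works start from a given family of functions. To our knowledge, neither conjecture has been derived from a hypothesis on the Borel plane, and no classification is available.

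\medskip

In the first part of this paper we consider all $q$-series \emph{of Riemann type} (Definition~\ref{def:R}). Their Dirichlet series satisfy a functional equation whose degree, gamma factors, conductor and dual series are arbitrary. The class contains every translate of a function in the Selberg class. From the Borel plane we need only a \emph{single tower of weight} $k\in\Z$, meaning that the Borel transform of $y^k\tilde\g$ has only simple poles, on one line. Modular resurgent series have this property.

\begin{theorem}[Thms.~\ref{thm:rigid}, \ref{thm:sum} and Cor.~\ref{cor:c1}]\label{main1}
Let $\g=\sum a_nq^n$ be of Riemann type, with a single tower of weight $k$. Then its functional equation has degree two and takes the form~\eqref{eq:FE}. The Borel poles lie in $\frac{2\pi\ri}{N}\Z$, where $N$ is the conductor. If $\f$ is the generating series of the Stokes constants, then $\g$ and $\f$ are the median resummations of $\tilde\g$ and $\tilde\f$, and the Stokes constants of $\tilde\f$ are $-4(-N)^{-k}a_n$. In particular, Conjecture~\ref{c1} and the paradigm hold for all $q$-series of Riemann type.
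\end{theorem}

\begin{theorem}[Thm.~\ref{thm:qm}]
In this situation, $\g$ and $\f$ are both holomorphic quantum modular forms of weight $k$ for $\Gamma_N$ if and only if their Dirichlet series become entire on multiplication by $(s-1)(s-k)$.
\end{theorem}

In the second part we ask how far the list~\eqref{eq:FR} is from being complete. We say that $\g$ has a \emph{radial pole} at $x\in\R$ if $t\,\g(x+\ri t)$ has a finite non-zero limit as $t\to0^+$. At $x=0$ this is a leading term $1/y$ in $\tilde\g$. An \emph{Euler polynomial} is a finite product $P(s)=\prod_pP_p(p^{-s})$ over primes, where the $P_p$ are polynomials with $P_p(0)=1$.

\begin{theorem}[Prop.~\ref{prop:family} and Thm.~\ref{thm:converse}]\label{main3}
For $k\le0$ and $\g=\sum a_nq^n$, the following are equivalent.
\begin{enumerate}
\item The series $\g$ is of Riemann type, has a single tower of weight $k$ and has a radial pole, and $a_n$ is multiplicative with $\sum_{n\le X}|a_n|^2=O(X)$.
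\item We have $\sum a_nn^{-s}=P(s)L(s,\chi)L(s+1-k,\chi')$ for an Euler polynomial $P$ and primitive characters $\chi,\chi'$ with $\chi\chi'(-1)=(-1)^{k+1}$.
\end{enumerate}
For $k=0$, such a series is a finite linear combination of logarithms of $q$-Pochhammer symbols.
\end{theorem}

No twists are used, and nothing is assumed about the conductor or the shape of the Euler factors. Converse theorems without twists are known for other degree-two gamma factors at small conductors~\cite{CF,KP}. Our method is different and rests on mean values of multiplicative functions. We also show that the functional equation cannot be omitted from Theorem~\ref{main1}.

\begin{theorem}[Thm.~\ref{thm:counter}]
There is a $q$-series satisfying the hypotheses of Conjectures~\ref{c1} and~\ref{c2} that is not the median resummation of its expansion. It is not quantum modular, in any weight, for any subgroup of $\mathsf{SL}_2(\Z)$ that moves $\infty$.
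\end{theorem}

In the third part we return to local $\mathbb{P}^{m,n}$. According to~\cite{FR2}, the Stokes constants of the logarithm of its spectral trace are not multiplicative when $1+m+n>4$. This statement has seven exceptions.

\begin{theorem}[Thm.~\ref{thm:nine}]
Let $m\le n$. The weak and strong coupling series of local $\mathbb{P}^{m,n}$ are modular resurgent, and the full paradigm holds, if and only if $(m,n)$ is one of
\begin{equation}\label{eq:nine}
(1,1),\ (1,2),\ (1,4),\ (2,3),\ (2,4),\ (2,5),\ (3,4),\ (4,7),\ (5,6).
\end{equation}
\end{theorem}

Section~\ref{sec:back} fixes the definitions. Section~\ref{sec:FE} treats general $q$-series of Riemann type. Section~\ref{sec:sums} contains the classification and the counterexample, and Section~\ref{sec:planes} the application to spectral traces. Two auxiliary lemmas are proved in the appendix.

\section{Background}\label{sec:back}

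\subsection{$q$-series and functional equations}

A $q$-series is a non-zero series $\g(y)=\sum_{n\ge1}a_nq^n$ with polynomially bounded coefficients. We put
\[
L_\g(s)=\sum_{n\ge1}a_nn^{-s},\qquad \Lambda_\g(s)=(2\pi)^{-s}\Gamma(s)L_\g(s).
\]
We call $L_\g$ \emph{admissible} if it continues meromorphically to $\C$ with finitely many poles and grows at most polynomially as $|\Im s|\to\infty$ in each vertical strip.

\begin{definition}\label{def:R}
The series $\g$ is \emph{of Riemann type} if $L_\g$ is admissible and
\begin{equation}\label{eq:R}
L_\g(s)\prod_{j=1}^{r}\Gamma(\lambda_js+\mu_j)=Q^s\,L^*(-s)\prod_{j=1}^{r'}\Gamma(-\lambda'_js+\mu'_j),
\end{equation}
where $Q,\lambda_j,\lambda_j'>0$, $\sum\lambda_j=\sum\lambda'_j$, $\mu_j,\mu'_j\in\C$, and $L^*(s)=\sum b_nn^{-s}$ has polynomially bounded coefficients. The \emph{degree} is $2\sum\lambda_j$.
\end{definition}

Root numbers and the centre of symmetry are absorbed into $b_n$ and $\mu'_j$. In degree two, the usual conductor of~\eqref{eq:R} is $N=4\pi^2Q^{-1}\prod\lambda_j^{\lambda_j}\prod(\lambda'_j)^{\lambda'_j}$.

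Let $L_\g$ be admissible and put $t=y/\ri$. Then $\g(y)=\frac1{2\pi\ri}\int_{\Re s=c}\Lambda_\g(s)t^{-s}ds$ on $\IH$ for large $c$. Moving the line to the left gives the asymptotic expansion
\begin{equation}\label{eq:exp}
\tilde\g(y)=\Pi(y)+\sum_{n\ge n_0}c_ny^n,\qquad c_n=\frac{(2\pi\ri)^n}{n!}L_\g(-n).
\end{equation}
Here $n_0$ is any sufficiently large integer, and $\Pi$ is the sum of the residues of $\Lambda_\g(s)t^{-s}$ in $\Re s>\frac12-n_0$. It is a finite combination of terms $y^\alpha\log^jy$. As in~\cite{FR2}, these terms are left unchanged by resummation.

\subsection{Modular resurgence and quantum modularity}

For $k\in\Z$, the Borel transform of $y^k(\tilde\g-\Pi)$ and the Borel--Laplace sum of $\tilde\g$ are
\[
\hat\g_k(\zeta)=\sum_{n\ge n_0}\frac{c_n\,\zeta^{n+k-1}}{\Gamma(n+k)},\qquad
s_\theta(\tilde\g)(y)=\Pi(y)+y^{-k}\int_0^{\re^{\ri\theta}\infty}\re^{-\zeta/y}\hat\g_k(\zeta)\,d\zeta .
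\]
The sum is independent of $n_0$, and also of $k$ because $\hat\g_{k-1}=\hat\g_k'$. The discontinuity $\mathrm{disc}_{\pi/2}$ is the difference $s_{\pi/2+}-s_{\pi/2-}$ of the lateral sums. The median resummation $\med$ is their average.

\begin{definition}
We say that $\g$, or $\tilde\g$, has a \emph{single tower of weight} $k$ if $\hat\g_k$ converges near $0$ and extends to a meromorphic, non-entire function on $\C$ whose poles are simple and lie on one line through the origin. The \emph{Stokes constant} at a pole is $-2\pi\ri$ times the residue.
\end{definition}

A series is modular resurgent~\cite{FR1} if its Borel singularities lie in $\mathcal{A}\Z$ for some $\mathcal{A}\in\C$, the series resurging at $m\mathcal{A}$ is a constant $S_m$, and both $\sum_{m>0}S_{\pm m}m^{-s}$ are $L$-functions up to a non-zero factor. Individual $S_m$ may vanish. If the singularities are simple poles, this is a single tower of weight $0$. If they are logarithmic with constant coefficients, it is a single tower of weight $-1$.

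For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathsf{SL}_2(\R)$, put $(F|\gamma)(y)=(cy+d)^{-k}F(\gamma y)$ and $h_\gamma[F]=F|\gamma-F$. A holomorphic function $F$ on $\IH$ is a \emph{holomorphic quantum modular form} of weight $k$ for a group $\Gamma$ if, for all $\gamma\in\Gamma$, the function $h_\gamma[F]$ extends holomorphically to $\C_\gamma=\{y\in\C: cy+d\notin\R_{\le0}\}$. We use the notation $\Gamma_N$ for every real $N>0$.

\section{$q$-series of Riemann type}\label{sec:FE}

We first show that a single tower leaves only one possible form for the functional equation. Summability and quantum modularity are then deduced from that form.

\begin{definition}
Two $q$-series $\g$ and $\f=\sum S_mq^m$ form a \emph{resurgent pair} $(\g,\f)$ of weight $k\in\Z$, level $N>0$ and sign $\varepsilon=\pm1$ if $L_\g$ is admissible and
\begin{equation}\label{eq:FE}
\Lambda_\g(s)=\frac{\cos\pi s+\varepsilon}{2\ri\sin\pi s}\,\Delta(s),\qquad \Delta(s):=\ri^{-k}N^{k-s}\Lambda_\f(k-s).
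\end{equation}
\end{definition}

By the reflection formula, an identity
\begin{equation}\label{eq:FE2}
L_\g(-z)=C\Big(\frac N{4\pi^2}\Big)^z\Gamma(z+1)\Gamma(z+k)(\cos\pi z+\varepsilon)\sum_{m\ge1}b_mm^{-z}
\end{equation}
is the same as~\eqref{eq:FE} with $S_m=2\pi\ri\,C\,(2\pi\ri m/N)^k\,b_m$.

\subsection{Rigidity of the functional equation}

\begin{theorem}\label{thm:rigid}
Let $\g$ be of Riemann type, with a single tower of weight $k$. Then~\eqref{eq:R} has degree two, and $\g$ belongs to a resurgent pair $(\g,\f)$ of weight $k$ whose level is the conductor.
\end{theorem}

\begin{proof}
We use the following fact several times.
\begin{itemize}
\item[$(*)$] If a finite sum $\sum_jC_j\xi_j^n$, with distinct $\xi_j$ of modulus one, tends to $0$ as $n\to\infty$, then all $C_j$ vanish. Indeed, its mean square is $\sum|C_j|^2$.
\end{itemize}

\emph{Step 1: the degree.} Applying the reflection formula to the gamma factors on the left of~\eqref{eq:R} gives
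\begin{equation}\label{eq:split}
L_\g(-z)=\pi^{-r}Q^{-z}\,\Gamma(z+1)\Gamma(z+k)\,H(z)\,\Theta(z)\,L^*(z),
\end{equation}
where
\[
H(z)=\frac{\prod\Gamma(\lambda'_jz+\mu'_j)\prod\Gamma(\lambda_jz+1-\mu_j)}{\Gamma(z+1)\Gamma(z+k)},\qquad
\Theta(z)=\prod_j\sin\pi(\mu_j-\lambda_jz)=\sum_\omega\theta_\omega\re^{\ri\pi\omega z}.
\]
Put $\lambda=\sum\lambda_j$. The frequencies $\omega$ lie in $[-\lambda,\lambda]$, and $\theta_{\pm\lambda}\neq0$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
H(z)=h\,z^{(2\lambda-2)z}B^zK(z),\qquad \log K(z)\sim\nu\log z+\sum_{l\ge1}\kappa_lz^{-l}\quad(\Re z>0,\ z\to\infty),
\end{equation}
with $h\ne0$ and $B>0$. The value $L^*(n)$ equals its first non-zero term up to an exponentially small relative error. So the Taylor coefficients $u_n=c_n/\Gamma(n+k)$ of $\hat\g_k$ satisfy
\[
u_n=h'(\ri B_1)^n\,n^{(2\lambda-2)n}K(n)\Theta(n)\big(1+O(\vartheta^n)\big)
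\]
for some $h'\ne0$, $B_1>0$ and $\vartheta<1$.

On the other hand, at most two poles of $\hat\g_k$ are nearest to the origin. They are simple and opposite to each other. After increasing $\vartheta<1$ if necessary, we therefore have
\[
u_n=h'(\ri B_2\re^{\ri\pi\omega_0})^n\big(\alpha+\beta(-1)^n+O(\vartheta^n)\big),
\]
with $B_2>0$, $0\le\omega_0<1$ and $(\alpha,\beta)\ne(0,0)$. In particular, $\Theta(n)$ is not identically zero. It is bounded, and by $(*)$ it does not tend to zero. Computing $\limsup|u_n|^{1/n}$ from both formulas gives $\lambda=1$ and $B_1=B_2$. With $V(n)=\Theta(n)\re^{-\ri\pi\omega_0n}$, we obtain
\begin{equation}\label{eq:KV}
K(n)V(n)=\alpha+\beta(-1)^n+O(\vartheta^n).
\end{equation}

\emph{Step 2: the gamma factors.} Restrict $n$ to a parity class on which $\alpha+\beta(-1)^n\ne0$. Since $K(n+2)/K(n)\to1$, Eq.~\eqref{eq:KV} gives $V(n+2)/V(n)\to1$, and hence $V(n+2)-V(n)\to0$. By $(*)$, $V$ is a non-zero constant on this class. So $K(n)$ converges there exponentially fast to a non-zero limit, and Lemma~\ref{lem:gamma} shows that $K=1$. Thus
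\begin{equation}\label{eq:gammas}
\prod\Gamma(\lambda'_jz+\mu'_j)\prod\Gamma(\lambda_jz+1-\mu_j)=hB^z\,\Gamma(z+1)\Gamma(z+k).
\end{equation}
The zeros of $\Theta$ are the points $(\mu_j-l)/\lambda_j$ with $l\in\Z$. Those with $l\ge1$ are the poles of the second product in~\eqref{eq:gammas}. Since $\Gamma$ has no zeros, they are integers, so that $1/\lambda_j$ and $\mu_j/\lambda_j$ are integers. We conclude that $\Theta$ is real on $\R$, that all its zeros are integers, and that the sufficiently negative ones have multiplicity at most two.

\emph{Step 3: the trigonometric factor.} By~\eqref{eq:KV} and $(*)$, we have $\Theta(n)=\re^{\ri\pi\omega_0n}(\alpha+\beta(-1)^n)$. The numbers $\re^{\ri\pi\omega}$ with $|\omega|<1$ are distinct and different from $-1$. So every frequency of $\Theta$ in $(-1,1)$ equals $\omega_0$ or $\omega_0-1$.

Suppose that $\omega_0\ne0$. Then $\theta_1+\theta_{-1}=0$, and some frequency in $(-1,1)$ occurs. Since $\Theta$ is real, its frequencies are symmetric about $0$, which forces $\omega_0=\frac12$. If $z_0\in\Z$ is a zero of $\Theta$, it follows that
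\[
\Theta(z)=A\sin\pi z+A'\sin\tfrac\pi2(z-z_0),\qquad AA'\ne0 .
\]
This function has period $4$ and four zeros in each period. Its only integer zeros are $z_0$ and $z_0+2$ modulo $4$, so both are double. This contradicts $\Theta'(z_0)-\Theta'(z_0+2)=\pi A'$.

Hence $\omega_0=0$ and $\Theta(z)=\theta_1\re^{-\ri\pi z}(\re^{\ri\pi z}-x_1)(\re^{\ri\pi z}-x_2)$. The zeros are integers, so $x_1,x_2\in\{\pm1\}$. Moreover $x_1=x_2$, because $\Theta$ does not vanish on all of $\Z$. Therefore $\Theta(z)=2\theta_1(\cos\pi z+\varepsilon)$, and~\eqref{eq:split} becomes~\eqref{eq:FE2} with $N=4\pi^2B/Q$. Stirling's formula gives $B=\prod\lambda_j^{\lambda_j}\prod(\lambda'_j)^{\lambda'_j}$, so $N$ is the conductor.
\end{proof}

\begin{prop}\label{prop:sym}
If $(\g,\f)$ is a resurgent pair of weight $k$, level $N$ and sign $\varepsilon$, then $(\f,-4(-N)^{-k}\g)$ is a resurgent pair of the same weight and level, with sign $\varepsilon'=(-1)^{k+1}\varepsilon$.
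\end{prop}

\begin{proof}
Replace $s$ by $k-s$ in~\eqref{eq:FE} and use $(\cos\pi s-\varepsilon')(\cos\pi s+\varepsilon')=-\sin^2\pi s$. This gives
\[
\Lambda_\f(s)=2\ri^{k+1}N^{-s}\,\frac{\cos\pi s+\varepsilon'}{\sin\pi s}\,\Lambda_\g(k-s),
\]
which is the required equation. It shows that $L_\f(s)$ is a constant multiple of
\[
(4\pi^2/N)^s(\cos\pi s+\varepsilon')\Gamma(1-s)\Gamma(k-s)L_\g(k-s).
\]
This has no poles far to the left. In each vertical strip it has finitely many poles and, by Stirling's formula, polynomial growth. Far to the right the Dirichlet series converges, so $L_\f$ is admissible.
\end{proof}

\subsection{Resurgence and summability}

The next proof adapts the Mellin transform treatment of period functions by Lewis and Zagier~\cite{LZ} and Bettin and Conrey~\cite{BC}. It uses Watson's theorem (see~\cite{So}): a function that is holomorphic in a sector of opening larger than $\pi$, and has a Gevrey-1 expansion there, is the Borel--Laplace sum of that expansion in the bisecting direction.

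\begin{theorem}\label{thm:sum}
Let $(\g,\f)$ be a resurgent pair. Then $\g$ has a single tower of weight $k$. Its poles lie among the points $\rho_m=2\pi\ri m/N$, with Stokes constants $S_m$ and $S_{-m}=(-1)^k\varepsilon S_m$ for $m>0$. Put
\[
D(y)=y^{-k}\,\f\big(-\tfrac1{Ny}\big),\qquad \psi_\pm=\g\mp\tfrac12D .
\]
Then $\psi_+$ continues holomorphically to $|\arg y|<\pi$ and equals $s_\theta(\tilde\g)$ for $|\theta|<\frac\pi2$. Likewise, $\psi_-$ continues to $|\arg y-\pi|<\pi$ and equals $s_\theta(\tilde\g)$ for $|\theta-\pi|<\frac\pi2$. Consequently,
\[
\mathrm{disc}_{\pi/2}\,\tilde\g=D,\qquad \med\tilde\g=\g\qquad\text{on }\IH.
\]
\end{theorem}

\begin{proof}
Taking residues at $s=-n$ in~\eqref{eq:FE} gives $c_n=\frac{\Gamma(n+k)}{2\pi\ri}\sum_{m\ne0}S_m\rho_m^{-n-k}$ for $n\ge n_0$. Hence
\[
\hat\g_k(\zeta)=\frac1{2\pi\ri}\sum_{m\ne0}S_m\frac{(\zeta/\rho_m)^{n_0+k-1}}{\rho_m-\zeta}.
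\]
The sum converges absolutely because $n_0$ is large. It has the stated poles and grows polynomially along rays off the imaginary axis.

Mellin inversion gives $D(y)=\frac1{2\pi\ri}\int\Delta(s)t^{-s}ds$ along $\Re s=\frac12-n_0$. Together with~\eqref{eq:FE}, this shows that $\psi_\pm=\Pi+I_\pm$ on $\IH$, where
\begin{equation}\label{eq:I}
I_\pm(y)=\frac1{2\pi\ri}\int_{\Re s=\frac12-n_0}\frac{\re^{\mp\ri\pi s}+\varepsilon}{2\ri\sin\pi s}\,\Delta(s)\,t^{-s}\,ds .
\end{equation}
For $s=\frac12-n+\ri\tau$ we have
\[
\Big|\frac{\re^{-\ri\pi s}+\varepsilon}{2\ri\sin\pi s}\,t^{-s}\Big|\le|y|^{n-\frac12}\,\re^{\tau\arg y}\,\frac{\cosh(\pi\tau/2)}{\cosh\pi\tau}\le2|y|^{n-\frac12}\re^{(|\arg y|-\frac\pi2)|\tau|}.
\]
Rotating the contour in Euler's integral gives
\[
|\Gamma(x+\ri\tau)|\le\Gamma(x)(\sin\eta)^{-x}\re^{-(\frac\pi2-\eta)|\tau|}\qquad(x>0,\ 0<\eta<\tfrac\pi2).
\]
Also, $L_\f(k-s)$ is bounded for $\Re s\le\frac12-n_0$. So $I_+$ is holomorphic for $|\arg y|<\pi$. Moving the line to $\Re s=\frac12-n$ collects the terms $c_jy^j$ with $n_0\le j<n$. For $|\arg y|\le\pi-2\eta$, the remaining integral is at most $C_\eta^n\,n!\,|y|^{n-1/2}$. Applying this bound with $n+1$ in place of $n$ gives the Gevrey-1 estimate for $|y|\le1$.

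Watson's theorem now identifies $\psi_+$ with $s_\theta(\tilde\g)$ for $|\theta|<\frac\pi2$. The same argument applies to $\psi_-$, because the integrands in~\eqref{eq:I} satisfy
\begin{equation}\label{eq:turn}
I_-(\re^{\ri\pi}y)=\varepsilon I_+(y).
\end{equation}
Finally, $\psi_--\psi_+=D$ and $\frac12(\psi_++\psi_-)=\g$.
\end{proof}

\begin{cor}\label{cor:c1}
Theorem~\ref{main1} holds.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:sum} to the pair given by Theorem~\ref{thm:rigid}, and then to the pair given by Proposition~\ref{prop:sym}.
\end{proof}

\subsection{Quantum modularity}

Since $D|\gamma_N=D$ on $\IH$, we have $h_{\gamma_N}[\g]=h_{\gamma_N}[\psi_+]$. This function therefore always extends to $\C\setminus\R_{\le0}$. Reaching all of $\C_\gamma$, for every $\gamma\in\Gamma_N$, requires more. The gluing argument below is an elementary version of Bruggeman's approach through hyperfunctions~\cite{Br}.

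\begin{theorem}\label{thm:qm}
Let $(\g,\f)$ be a resurgent pair of weight $k$ and level $N$. Then $\g$ and $\f$ are both holomorphic quantum modular forms of weight $k$ for $\Gamma_N$ if and only if $(s-1)(s-k)L_\g(s)$ and $(s-1)(s-k)L_\f(s)$ are entire.
\end{theorem}

\begin{proof}
\emph{Step 1: the formal condition.} On series of the form~\eqref{eq:exp}, the operator $|\gamma_N$ equals $\exp(-N\mathcal{D})$, where $\mathcal{D}=y^2\partial_y+ky$. We can write $\exp(-N\mathcal{D})-1=u(\mathcal{D})\mathcal{D}$ with an invertible power series $u$, and $u(\mathcal{D})^{\pm1}$ preserve $\C[[y]]$. Thus $h_{\gamma_N}[\tilde\g]\in\C[[y]]$ if and only if $\mathcal{D}\tilde\g\in\C[[y]]$.

Now $\mathcal{D}\tilde\g$ is $y$ times the formal sum of the residues of $(k-s)\Lambda_\g(s)t^{-s}$. It lies in $\C[[y]]$ exactly when all poles of $(k-s)\Lambda_\g(s)$ are simple and belong to $\{1,0,-1,\dots\}$. Dividing by $\Gamma(s-1)$, we find
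\begin{equation}\label{eq:formal}
h_{\gamma_N}[\tilde\g]\in\C[[y]]\iff(s-1)(s-k)L_\g(s)\text{ is entire}.
\end{equation}
The same holds for $\f$. As $0\in\C_{\gamma_N}$, the condition of the theorem is necessary. We assume it from now on.

\emph{Step 2: the point $0$.} Extend $\g$ and $D$ to $\C\setminus\R$ by $\g=\frac12(\psi_++\psi_-)$ and $D=\psi_--\psi_+$. For holomorphic functions on $\C\setminus\R$ and $x\in\R$, write $F\equiv_xG$ if $F-G$ extends holomorphically to a neighbourhood of $x$. For $x=\infty$, we require this of $y^k(F-G)$. Then $F\equiv_{\gamma x}G$ if and only if $F|\gamma\equiv_xG|\gamma$. By Theorem~\ref{thm:sum},
\begin{equation}\label{eq:jump}
\g\equiv_x\tfrac12\sgn(x)D\qquad(x\in\R\setminus\{0\}).
\end{equation}
For $y\in\IH$, Eq.~\eqref{eq:turn} gives $D(-y)=-\varepsilon D(y)+\Pi(\re^{\ri\pi}y)-\Pi(\re^{-\ri\pi}y)$. The last difference is a sum of residues of
\[
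-2\ri\sin(\pi s)\Lambda_\g(s)t^{-s}=-2\pi\ri\,(2\pi t)^{-s}\,\frac{(1-s)L_\g(s)}{\Gamma(2-s)} .
\]
The only possible pole is a simple one at $s=k$, so the difference is a multiple of $y^{-k}$. It follows that $D|\gamma_N=D$ on both half-planes.

Hence $h_{\gamma_N}[\g]=h_{\gamma_N}[\psi_+]=h_{\gamma_N}[\psi_-]$ is holomorphic in a punctured disc around $0$. In each half-plane $\pm\Re y\ge0$ it is asymptotic to $h_{\gamma_N}[\tilde\g]$, so it is bounded by~\eqref{eq:formal}. We have shown that
\begin{equation}\label{eq:at0}
D|\gamma_N=D,\qquad \g|\gamma_N\equiv_0\g .
\end{equation}

\emph{Step 3: the point $\infty$.} Let $\psi^\f_\pm$ and $D^\f$ belong to the pair of Proposition~\ref{prop:sym}, and put $(F|W)(y)=y^{-k}F(-\frac1{Ny})$. The definitions give $\psi^\f_\mp|W=\mp2\psi_\pm$ on $\IH$, and hence on the cut planes. So $\f|W=D$ and $D^\f|W=-4\g$ on $\C\setminus\R$. Since $(F|W)|T=(F|\gamma_N^{-1})|W$, Eq.~\eqref{eq:at0} for $\f$ becomes
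\begin{equation}\label{eq:atinf}
\g|T=\g,\qquad D|T\equiv_\infty D .
\end{equation}

\emph{Step 4: gluing.} For a non-zero column vector $v=(v_1,v_2)\in\R^2$, put $x=v_1/v_2$. Let $U_v=\sgn(v_2)\g$ if $v_2\ne0$, and $U_v=\frac12\sgn(v_1)D$ if $v_1\ne0$. By~\eqref{eq:jump}, $U_v$ is well defined up to $\equiv_x$. The matrices $\gamma$ such that $U_{\gamma v}|\gamma\equiv_xU_v$ for all $v$ form a group. This group contains $\gamma_N$, which fixes $v_1$, by~\eqref{eq:at0}. It contains $T$, which fixes $v_2$, by~\eqref{eq:atinf}.

Taking $v=(x,1)$, we get $\g|\gamma\equiv_x\g$ for all $\gamma\in\Gamma_N$ and all real $x$ with $cx+d>0$. So $h_\gamma[\g]$ is holomorphic on $\C_\gamma$. Proposition~\ref{prop:sym} gives the same for $\f$.
\end{proof}

For integer $N$, this proves Conjecture~\ref{c2} under the stated condition on poles. For rational $N$ one can use the subgroup $\Gamma_{N'}\subseteq\Gamma_N$, where $N'$ is the numerator of $N$.

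\section{Weighted sums}\label{sec:sums}

We now enlarge the family~\eqref{eq:FR}, prove that the enlarged family is complete, and perturb one of its members to obtain the counterexample. Throughout, $k\le0$ and $\ex(x)=\re^{2\pi\ri x}$. We write $\GS(\chi)$ for the Gauss sum and $L(s,w)=\sum w(d)d^{-s}$. The trivial character counts as primitive of conductor $1$. For an Euler polynomial we put $N_P=\prod_pp^{\deg P_p}$.

\subsection{A family of resurgent pairs}

Let $w$ have period $J$ and satisfy $w(-d)=\pm w(d)$. Put $\hat w(d)=\sum_{j\bmod J}w(j)\ex(jd/J)$. Hurwitz's formula~\cite[Ch.~12]{Ap} gives
\begin{equation}\label{eq:Hurwitz}
L(1-s,w)=J^{s-1}(2\pi)^{-s}\Gamma(s)\big(\re^{-\ri\pi s/2}\pm\re^{\ri\pi s/2}\big)L(s,\hat w).
\end{equation}
For a primitive character, $\hat\chi=\GS(\chi)\bar\chi$.

Let $\chi,\chi'$ be primitive of conductors $F,F'$, let $P$ be an Euler polynomial, and define $\g$ by
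\begin{equation}\label{eq:family}
L_\g(s)=P(s)L(s,\chi)L(s+1-k,\chi'),\qquad \chi\chi'(-1)=(-1)^{k+1}.
\end{equation}
By Lemma~\ref{lem:per}, $P(s)L(s+1-k,\chi')=L(s+1-k,w)$ with $w$ periodic, say modulo $J$. Thus
\begin{equation}\label{eq:Lambert}
\g(y)=\sum_{d,m\ge1}w(d)\,d^{k-1}\chi(m)\,q^{dm}.
\end{equation}
For $k=0$, Fourier expansion of $w$ turns this into
\begin{equation}\label{eq:Poch}
\g(y)=-\frac1J\sum_{j\bmod J}\ \sum_{b=1}^{F}\hat w(-j)\,\chi(b)\log(\zeta_J^jq^b;q^F)_\infty .
\end{equation}
Up to additive and multiplicative constants, the sums~\eqref{eq:FR} are the cases where $k=0$, $P=1$ and one character is trivial. The transseries of~\eqref{eq:Lambert} with $w$ a character was found in~\cite{BD}.

\begin{lemma}\label{lem:radial}
Let $w\ne0$ be any bounded function and let $\g$ be given by~\eqref{eq:Lambert}. Then $\sum_{n\le X}|a_n|^2=O(X)$. For $l\ge1$ and $r$ prime to $Fl$,
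\begin{equation}\label{eq:radial}
\lim_{t\to0^+}2\pi t\,\g\Big(\frac r{Fl}+\ri t\Big)=\frac{\GS(\chi)\bar\chi(r)}F\,l^{k-2}\sum_{j\ge1}\bar\chi(j)j^{k-2}w(lj),
\end{equation}
and this limit is non-zero for some $l$.
\end{lemma}

\begin{proof}
We have $|a_n|\ll\sum_{d|n}1/d$. The mean square of the latter is at most $\sum_{d,d'}(dd')^{-3/2}$, because $\mathrm{lcm}(d,d')\ge\sqrt{dd'}$.

Put $x=r/(Fl)$. The quantity $2\pi dt\sum_m\chi(m)\ex(dmx)\re^{-2\pi dmt}$ has modulus at most $1$ and tends to the mean of $m\mapsto\chi(m)\ex(dmx)$. This mean is $\GS(\chi)\bar\chi(rj)/F$ if $d=lj$, and $0$ if $l\nmid d$. Dominated convergence gives~\eqref{eq:radial}. Finally, the operator
\begin{equation}\label{eq:Mobius}
w\mapsto\sum_j\bar\chi(j)j^{k-2}w(j\,\cdot)\qquad\text{has inverse}\qquad w\mapsto\sum_j\mu(j)\bar\chi(j)j^{k-2}w(j\,\cdot)
\end{equation}
on bounded functions, so the limits do not all vanish.
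\end{proof}

\begin{prop}\label{prop:family}
The series~\eqref{eq:family} satisfies condition~1 of Theorem~\ref{main3}. It belongs to a resurgent pair $(\g,\f)$ of weight $k$ and level $N=FF'N_P$. Up to a constant, $L_\f$ has the form~\eqref{eq:family} with characters $(\bar\chi',\bar\chi)$. Both $\g$ and $\f$ are recovered by median resummation and are quantum modular for $\Gamma_N$.
\end{prop}

\begin{proof}
We have $P(-z)=C_0N_P^z\check P(z)$, where $\check P$ is an Euler polynomial. So each factor of~\eqref{eq:family} satisfies an equation of the form~\eqref{eq:R}, and $\g$ is of Riemann type. Apply~\eqref{eq:Hurwitz} to $\chi$ at $s=z+1$ and to $\chi'$ at $s=z+k$. By the parity condition, the two brackets multiply to $2\ri^{-k-1}(\cos\pi z-\chi(-1))$. This gives~\eqref{eq:FE2} with $\varepsilon=-\chi(-1)$, the stated level, and
\[
L_\f(s)\propto\check P(s-k)L(s,\bar\chi')L(s+1-k,\bar\chi).
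\]
Both $L_\g$ and $L_\f$ have at most simple poles at $1$ and $k$, and no others. The remaining claims follow from Theorems~\ref{thm:sum} and~\ref{thm:qm} and Lemma~\ref{lem:radial}.
\end{proof}

\subsection{The converse theorem}

If $\sum_{n\le X}|a_n|=O(X)$, then $\g(y)=O(1/\Im y)$ and $\g'(y)=O(1/(\Im y)^2)$. For real $x$ with $cx+d\ne0$, we have $\gamma(x+\ri t)=\gamma x+\ri t/(cx+d)^2+O(t^2)$. Hence, as $t\to0^+$,
\begin{equation}\label{eq:transport}
\g\big(\gamma(x+\ri t)\big)=\g\Big(\gamma x+\frac{\ri t}{(cx+d)^2}\Big)+O(1).
\end{equation}

\begin{theorem}\label{thm:converse}
Let $\g=\sum a_nq^n$ be of Riemann type, with a single tower of weight $k\le0$ and a radial pole at $x_0$. Suppose that $a_n$ is multiplicative and $\sum_{n\le X}|a_n|^2=O(X)$. Then $L_\g$ has the form~\eqref{eq:family}. If $x_0=0$, then $\chi$ is trivial.
\end{theorem}

Multiplicativity confines the radial poles to rational points and controls their dependence on the numerator. Resurgence makes their dependence on the denominator periodic, up to a power. The coefficients are then recovered from the poles. Step~1 below is Elliott's use of the dual Tur\'an--Kubilius inequality~\cite{El}, and the vanishing at irrational points goes back to Daboussi and Delange~\cite{DD}. We prove the versions we need.

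\begin{proof}
Let $\phi(t)$ be continuous for $t>0$ and bounded near $0$. Define $\LIM\phi$ as the limit of $\frac1U\int_{\re^{-U}}^1\phi(t)\frac{dt}t$ along a fixed non-principal ultrafilter on $U\in\mathbb{N}$. This functional is linear and positive, is invariant under rescaling of $t$, and extends $\lim_{t\to0}$. For a sequence with $\sum_{n\le X}|v_n|=O(X)$, put $\MM[v_n]=\LIM t\sum v_n\re^{-nt}$. Then
\[
\MM[v_n\mathbf{1}_{d|n}]=\tfrac1d\,\MM[v_{dn}],
\]
and $\MM$ is the ordinary mean on periodic sequences and on each $\ex(nx)$. On sequences bounded in mean square, $\MM[v_n\bar v'_n]$ is a semi-definite inner product. So the inequalities of Cauchy--Schwarz and Bessel apply. Set
\[
M(x)=\MM[a_n\ex(nx)]=\LIM\,2\pi t\,\g(x+\ri t).
\]
By hypothesis $M(x_0)\ne0$. By Bessel's inequality, $\sum_{x\in\R/\Z}|M(x)|^2<\infty$.

\emph{Step 1: the action of primes.} Write $z_p\rightsquigarrow z$ if, for every $\eta>0$, the primes with $|z_p-z|>\eta$ have a convergent sum of reciprocals. Let $v_n$ be $a_n$ or $|a_n|$, and put $M_v(x)=\MM[v_n\ex(nx)]$. The sequences $\mathbf{1}_{p\|n}-(p-1)/p^2$ are orthogonal for distinct $p$, with squared norm at most $1/p$. Multiplicativity and Cauchy--Schwarz give
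\[
p\,\MM[v_n\ex(nx)\mathbf{1}_{p\|n}]=v_p\,\MM[v_n\ex(npx)\mathbf{1}_{p\nmid n}]=v_p\big(M_v(px)+O(p^{-1/2})\big).
\]
Bessel's inequality therefore yields
\[
\sum_p\frac1p\Big|v_p\big(M_v(px)+O(p^{-1/2})\big)-\Big(1-\frac1p\Big)M_v(x)\Big|^2<\infty .
\]
First take $v_n=|a_n|$ and $x=0$, noting that $M_v(0)\ge|M(x_0)|>0$. Then take $v_n=a_n$. We obtain
\begin{equation}\label{eq:primes}
|a_p|\rightsquigarrow1,\qquad a_pM(px)\rightsquigarrow M(x)\quad(x\in\R).
\end{equation}

\emph{Step 2: the numerator.} If $M(x)\ne0$, then $|M(px)|>\frac12|M(x)|$ for infinitely many $p$. These points $px$ occupy finitely many classes modulo $1$, so $x$ is rational. Let $l_0$ be the denominator of $x_0$.

By Dirichlet's theorem, $\sum1/p$ diverges in each reduced residue class, so we may pass to the limit in~\eqref{eq:primes} within such a class. For $u$ prime to $l_0$, this shows that $M(ux_0)\ne0$. It also shows that $a_p\rightsquigarrow\chi_0(u):=M(x_0)/M(ux_0)$ along $p\equiv u\pmod{l_0}$. If $x$ has denominator $l$ and $u$ is prime to $ll_0$, the primes $p\equiv u\pmod{ll_0}$ then give
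\[
\chi_0(u)M(ux)=M(x).
\]
Taking $x=u'x_0$ shows that $\chi_0$ is a character. Let $\chi$ be the primitive character inducing it, of conductor $F\mid l_0$. If $M(x)\ne0$, then $\chi_0(u)=1$ whenever $u\equiv1\pmod l$, so $F\mid l$. We have proved that
\begin{equation}\label{eq:num}
M(r/l)=\bar\chi(r)M(1/l)\quad\text{for }(r,l)=1,\qquad M(1/l)=0\quad\text{unless }F\mid l .
\end{equation}

\emph{Step 3: the denominator.} Let $N$ and $D$ be given by Theorems~\ref{thm:rigid} and~\ref{thm:sum}. For real $u\ne0$, put
\[
\beta(u)=\sgn(u)\,u^{2-k}M(1/u).
\]
Let $u'=u+jN\ne0$ with $j\in\Z$. The matrix $\gamma=\gamma_N^j$ sends $x=1/u$ to $1/u'$, and $cx+d=u'/u$. In $\IH$, the function $\sgn(u)\g-\frac12D$ is bounded near $1/u$, and $\sgn(u')\g-\frac12D$ is bounded near $1/u'$. Since $D|\gamma=D$, the function $\sgn(u')\,\g|\gamma-\sgn(u)\,\g$ is bounded near $1/u$. Evaluate it at $x+\ri t$, multiply by $2\pi t$ and apply $\LIM$. By~\eqref{eq:transport}, we get $\beta(u')=\beta(u)$.

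In particular $\beta(l_0+N)=\beta(l_0)\ne0$, so $N$ is rational by Step~2. On the non-zero integers, $\beta$ is therefore the restriction of a periodic function. By~\eqref{eq:num}, it has parity $(-1)^{k+1}\chi(-1)$.

\emph{Step 4: recovering the coefficients.} For $J,n\ge1$, let $A_J(n)$ be $J$ times the mean $\MM$ of the sequence $m\mapsto a_m\mathbf{1}_{m\equiv n\,(J)}$. By~\eqref{eq:num},
\[
A_J(n)=\sum_{x\in J^{-1}\Z/\Z}M(x)\ex(-nx)=\sum_{l:\,Fl\mid J}(Fl)^{k-2}\beta(Fl)\,G_l(n),
\]
where
\[
G_l(n)=\sum_{\substack{r\bmod Fl\\(r,Fl)=1}}\bar\chi(r)\,\ex\Big(\!-\frac{nr}{Fl}\Big)=\chi(-1)\GS(\bar\chi)\sum_{d\mid(l,n)}d\,\mu(l/d)\,\bar\chi(l/d)\,\chi(n/d).
\]
The last equality follows on removing the condition $(r,l)=1$ by M\"obius inversion. For fixed $n$, the sum $G_l(n)$ is bounded in $l$. Since $k\le0$, the series over all $l$ converges absolutely. Along any sequence of $J$ that is eventually divisible by every integer, $A_J(n)$ therefore tends to
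\[
A(n)=\sum_{d|n}\chi(n/d)\,d^{k-1}w(d),\qquad w(d)=\chi(-1)\GS(\bar\chi)F^{k-2}\sum_{j\ge1}\mu(j)\bar\chi(j)j^{k-2}\beta(Fdj).
\]
The function $w$ is periodic and has the parity of $\beta$. It is non-zero by~\eqref{eq:Mobius}, since $\beta(l_0)\ne0$.

Suppose that $n^2\mid J$. Then $m\equiv n\pmod J$ means that $m=nm'$ with $m'\equiv1\pmod{J/n}$, and such an $m'$ is prime to $n$. So $A_J(n)=a_nA_{J/n}(1)$, and in the limit $A(n)=a_nA(1)$. As $w\ne0$, we have $A(1)\ne0$. After rescaling $w$,
\[
L_\g(s)=L(s,\chi)L(s+1-k,w).
\]
Thus $L(s,w)$ is a quotient of Euler products, and $w$ is multiplicative. Lemma~\ref{lem:per} now gives~\eqref{eq:family}, including the parity condition. If $x_0=0$, then $l_0=F=1$.
\end{proof}

Proposition~\ref{prop:family}, Theorem~\ref{thm:converse} and Eq.~\eqref{eq:Poch} together prove Theorem~\ref{main3}.

\subsection{A counterexample}

We write $\chi_{-N}$ for the Kronecker symbol $\big(\frac{-N}{\cdot}\big)$. Let $L_{\g_0}(s)=\zeta(s)L(s+1,\chi_{-3})$, which is the weak coupling $L$-function of local $\mathbb{P}^2$. We change one Euler factor, using the entire function
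\[
E(X)=1+X\prod_{n\ge-1}(1-2^{-n}X)=\sum_{j\ge0}\epsilon_jX^j .
\]

\begin{theorem}\label{thm:counter}
Let $\g_1(y)=\sum_j\epsilon_j\,\g_0(2^jy)$. Then $L_{\g_1}$ is an admissible $L$-function and $\tilde\g_1$ is modular resurgent, but $\med\tilde\g_1\ne\g_1$. Moreover, in no real weight does $h_\gamma[\g_1]$ extend to $\C_\gamma$ for a matrix $\gamma\in\mathsf{SL}_2(\Z)$ with $c\ne0$.
\end{theorem}

\begin{proof}
The series $L_{\g_1}(s)=E(2^{-s})L_{\g_0}(s)$ has an Euler product. It is admissible because $E(2^{-s})$ is entire and bounded in vertical strips. The poles of $\Lambda_{\g_0}$ are simple and lie in $\{1,0,-1,\dots\}$, where $E(2^{-s})=1$. Hence $\tilde\g_1=\tilde\g_0$. By Proposition~\ref{prop:family}, this series is modular resurgent and its median resummation is $\g_0\ne\g_1$.

The series $\g_1$ has the form~\eqref{eq:Lambert} with $k=0$, $\chi=1$ and $w(d)=\chi_{-3}(d)E_{v(d)}$. Here $v$ is the $2$-adic valuation and $E_j=\sum_{i\le j}(-2)^i\epsilon_i$. By~\eqref{eq:radial}, the limit of $2\pi t\,\g_1(x+\ri t)$ at a reduced fraction $x=r/l$ is
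\[
C\,\chi_{-3}(l)\,l^{-2}\alpha_{v(l)},\qquad \alpha_j=\sum_{i\ge0}\big(-\tfrac14\big)^iE_{j+i},
\]
with a constant $C\ne0$. The real sequence $\alpha_j$ converges. It is not eventually constant, because $E_j=\alpha_j+\frac14\alpha_{j+1}$ and $E$ is not a polynomial. So $|\alpha_j|$ is not eventually constant either.

Suppose that $h_\gamma[\g_1]$, formed in weight $\omega$, extends to $\C_\gamma$ and that $c\ne0$. Fix $j>v(c)$. There are infinitely many odd $r$ for which $l=cr+2^jd$ is positive and prime to $3$. For $x=r/2^j$, the denominator of $\gamma x$ is $l$, and $v(l)=v(c)$. Since $h_\gamma[\g_1]$ is bounded near $x$, Eq.~\eqref{eq:transport} gives
\[
(cx+d)^{-\omega}\,|\alpha_{v(c)}|=|\alpha_j| .
\]
Choosing $j$ with $\alpha_j\ne0$ and varying $r$ shows that $\omega=0$. Then $|\alpha_j|$ is constant for $j>v(c)$, which is a contradiction.
\end{proof}

With $L$-functions defined as in~\cite{FR1}, Conjecture~\ref{c1} is therefore false. Conjecture~\ref{c2} survives only in the empty sense that every $q$-series is invariant under translations.

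\section{An application to local weighted projective planes}\label{sec:planes}

Let $N=1+m+n$, and let $\rho_{m,n}$ be the trace-class operator attached to local $\mathbb{P}^{m,n}$ by Kashaev and Mari\~no~\cite{KM}. Write $\varphi_{m,n}$ and $\psi_{m,n}$ for the weak and strong coupling series of $\log\mathrm{Tr}(\rho_{m,n})$. Define an odd function modulo $N$ by
\[
w(d)=\sum_{j=1,m,n}\big(\mathbf{1}_{d\equiv j}-\mathbf{1}_{d\equiv-j}\big),\qquad\text{so that}\qquad \hat w(d)=2\ri\sum_{j=1,m,n}\sin\frac{2\pi jd}N .
\]
It is shown in~\cite[Sec.~5]{FR2} that each of the two series has one equally spaced tower of simple poles. For $\ell>0$, the Stokes constants are, respectively,
\[
S^{m,n}_\ell=S^{m,n}_{-\ell}=\sum_{d|\ell}\frac{\hat w(d)}d,\qquad R^{m,n}_\ell=-R^{m,n}_{-\ell}=\sum_{d|\ell}\frac d\ell\,w(d).
\]
Their generating functions $f_0^{m,n}$ and $f_\infty^{m,n}$ thus have the Dirichlet series $\zeta(s)L(s+1,\hat w)$ and $L(s,w)\zeta(s+1)$. By~\eqref{eq:Hurwitz},
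\[
L(-z,w)\zeta(1-z)=\frac1{\pi\ri}\Big(\frac N{4\pi^2}\Big)^z\Gamma(z+1)\Gamma(z)(\cos\pi z+1)\,\zeta(z)L(z+1,\hat w).
\]
So $(f_\infty^{m,n},2f_0^{m,n})$ is a resurgent pair of weight $0$ and level $N$ for all $m,n$. The only part of the paradigm that can fail is the Euler product.

\begin{theorem}\label{thm:nine}
For $m\le n$, the following are equivalent: $\varphi_{m,n}$ is modular resurgent; $\psi_{m,n}$ is modular resurgent; $(m,n)$ is one of the nine pairs~\eqref{eq:nine}. In these cases $f_0^{m,n}$ and $f_\infty^{m,n}$ satisfy the full modular resurgence paradigm.
\end{theorem}

\begin{proof}
No two entries of the triple $(1,m,n)$ add up to $0$ modulo $N$. So for a unit $u$ modulo $N$, we have $w(u)>0$ exactly when $u$ occurs in the triple. In particular $w(1)>0$. The three angles $\pi j/N$ add up to $\pi$, so $\hat w(1)=8\ri\prod_j\sin(\pi j/N)\ne0$. The poles with $\ell=\pm1$ are thus present, which fixes the spacing of both towers. It follows that $\psi_{m,n}$ is modular resurgent if and only if $w/w(1)$ is multiplicative. Likewise, $\varphi_{m,n}$ is modular resurgent if and only if $\hat w/\hat w(1)$ is multiplicative.

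These two conditions are equivalent. Suppose that $L(s,w)=w(1)P(s)L(s,\chi)$ as in Lemma~\ref{lem:per}, with $\chi$ of conductor $F$. For $jj'=N/F$, the Fourier transform of $\mathbf{1}_{j|d}\,\chi(d/j)$ is $j'\GS(\chi)\mathbf{1}_{j'|d}\,\bar\chi(d/j')$. Therefore
\[
L(s,\hat w)=w(1)\,\GS(\chi)\,(N/F)^{1-s}P(1-s)\,L(s,\bar\chi).
\]
The factor $(N/F)^{1-s}P(1-s)$ is a product of polynomials in the variables $p^{-s}$. Their constant terms are non-zero because $\hat w(1)\ne0$, so $\hat w/\hat w(1)$ is multiplicative. The converse follows in the same way, since the transform of $\hat w$ is $-Nw$.

Now assume that $w/w(1)$ is multiplicative. On the units it is a real odd character, and its kernel is the set of units in the triple. The kernel has $\phi(N)/2$ elements, where $\phi$ is Euler's function, so $\phi(N)\le6$.
\begin{itemize}
\item If $\phi(N)=2$, then $N=3,4,6$. The pairs are $(1,1)$, $(1,2)$, $(1,4)$ and $(2,3)$.
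\item If $\phi(N)=4$, then $N=5,8,10,12$. There is no real odd character modulo $5$ or $10$. The possible kernels are $\{1,3\}$, $\{1,5\}$ modulo $8$ and $\{1,5\}$, $\{1,7\}$ modulo $12$. They give $(3,4)$, $(2,5)$, $(5,6)$ and $(4,7)$.
\item If $\phi(N)=6$, then $N=7,9,14,18$. The kernels are $\{1,2,4\}$, $\{1,4,7\}$, $\{1,9,11\}$ and $\{1,7,13\}$. Only the first has sum $N$, and it gives $(2,4)$.
\end{itemize}
Conversely, comparing values over one period gives the following Euler products.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l}
(m,n)&N&L(s,w)\\\hline
(1,1)&3&3\,L(s,\chi_{-3})\\
(1,2)&4&2\,L(s,\chi_{-4})\\
(1,4)&6&(2+2^{-s})\,L(s,\chi_{-3})\\
(2,3)&6&(1+2^{1-s})\,L(s,\chi_{-3})\\
(2,4)&7&L(s,\chi_{-7})\\
(2,5)&8&(1+2^{-s})\,L(s,\chi_{-4})\\
(3,4)&8&L(s,\chi_{-8})\\
(4,7)&12&(1+2^{-s}+4^{-s})\,L(s,\chi_{-3})\\
(5,6)&12&(1+3^{-s})\,L(s,\chi_{-4})
\end{array}
\]
In these cases both members of the resurgent pair have Euler products. The paradigm then follows from Theorem~\ref{thm:sum} and Proposition~\ref{prop:sym}.
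\end{proof}

\section{Conclusions}

The properties found in~\cite{FR2} for weighted sums of $q$-Pochhammer symbols depend on different hypotheses. The table records this for a $q$-series with a single tower.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{6.6cm}|p{5.2cm}|l}
Hypothesis&Outcome&Reference\\\hline
Euler product and continuation only&both conjectures can fail&Thm.~\ref{thm:counter}\\
Riemann type&median resummation and pairing&Cor.~\ref{cor:c1}\\
Riemann type and the condition on poles&quantum modularity for $\Gamma_N$&Thm.~\ref{thm:qm}\\
Riemann type, weight $0$, Euler product, mean-square bound and a radial pole&finite sum of $q$-Pochhammer symbols&Thm.~\ref{thm:converse}
\end{tabular}
\end{center}

Three questions are not settled here. The classification assumes a mean-square bound and a radial pole, and we do not know whether they can be removed. Outside that classification we have not shown that the level is rational, so in general $\Gamma_N$ is only a subgroup of $\mathsf{SL}_2(\R)$. Finally, we treat scalar series of integer weight, which leaves out the half-integer weight examples of~\cite{MR,CCFR}.

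\appendix

\section{Technical proofs}

\begin{lemma}\label{lem:gamma}
Let $H(z)=\prod_j\Gamma(\alpha_jz+\beta_j)^{e_j}$ be a finite product with $\alpha_j>0$, $e_j=\pm1$ and $\sum e_j\alpha_j=0$. Write $H(z)=hB^zK(z)$ as in~\eqref{eq:stirling}. If $K(n)$ converges exponentially fast to a non-zero limit along an arithmetic progression, then $K=1$.
\end{lemma}

\begin{proof}
The sequence $n^\nu$ has a non-zero limit along the progression, so $\nu=0$. Exponential convergence then forces every $\kappa_l$ to vanish. Stirling's expansion holds in a sector and may be differentiated, so $(\log K)''$ has zero asymptotic expansion. For large $\Re z$, the integral formula for the trigamma function gives
\[
(\log K)''(z)=\int_0^\infty\re^{-zu}\sum_je_j\,\frac{u\,\re^{-\beta_ju/\alpha_j}}{1-\re^{-u/\alpha_j}}\,du .
\]
The sum is real analytic on $[0,\infty)$. By Watson's lemma its Taylor series at $0$ vanishes, so the sum is zero. Hence $\log K$ is affine. It tends to $0$ at infinity, so it vanishes.
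\end{proof}

Periodic multiplicative functions were classified by Leitmann and Wolke~\cite{LW}. We include a proof of the form used above.

\begin{lemma}\label{lem:per}
A function $w$ is multiplicative and periodic modulo $J$ if and only if $L(s,w)=P(s)L(s,\chi)$, where $\chi$ is primitive of conductor $F$ and $P$ is an Euler polynomial with $FN_P\mid J$. In that case $w(ud)=\chi(u)w(d)$ for every unit $u$ modulo $J$.
\end{lemma}

\begin{proof}
For $j\mid J/F$, put $w_j(d)=\mathbf{1}_{j|d}\,\chi(d/j)$. These functions have period $J$, are linearly independent, and satisfy $w_j(ud)=\chi(u)w_j(d)$ for units $u$. Since $L(s,w_j)=j^{-s}L(s,\chi)$, the condition is sufficient.

Conversely, let $w$ be multiplicative with period $J$. Every unit $u$ has a positive representative prime to a given $d$, so $w(ud)=w(u)w(d)$. On the units, $w$ is therefore a character, induced by a primitive character $\chi$ of conductor $F$. A function modulo $J$ with $w(ud)=\chi(u)w(d)$ is determined by its values at the divisors $j$ of $J$. If $w(j)\ne0$, then $\chi$ is trivial on the units congruent to $1$ modulo $J/j$, so $j\mid J/F$. Counting dimensions, we see that the $w_j$ span these functions. Thus $P=L(s,w)/L(s,\chi)$ is a Dirichlet polynomial supported on the divisors of $J/F$. Its coefficients are multiplicative, so it is an Euler polynomial with $N_P\mid J/F$.
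\end{proof}

\begin{thebibliography}{99}
\bibitem{Za} D.~Zagier, \emph{Quantum modular forms}, Clay Math. Proc. \textbf{11} (2010) 659--675.
\bibitem{Re} C.~Rella, \emph{Resurgence, Stokes constants, and arithmetic functions in topological string theory}, arXiv:2212.10606.
\bibitem{FR1} V.~Fantini and C.~Rella, \emph{Modular resurgent structures}, arXiv:2404.11550.
\bibitem{FR2} V.~Fantini and C.~Rella, \emph{Modular resurgence, $q$-Pochhammer symbols, and quantum operators from mirror curves}, arXiv:2506.08265.
\bibitem{AM} M.~Aljanabi and K.~Mondal, \emph{Quantum modularity and resurgence of the $q$-Pochhammer symbol}, arXiv:2611.36965.
\bibitem{BD} D.~Broadhurst and D.~Dorigoni, \emph{Resurgent Lambert series with characters}, arXiv:2507.21352.
\bibitem{MR} E.~McSpirit and L.~Rolen, \emph{Quantum modular forms and resurgence}, arXiv:2505.00799.
\bibitem{CCFR} M.~C.~N.~Cheng, I.~Coman, V.~Fantini and C.~Rella, \emph{Modular resurgent structures for vectors}, arXiv:2608.08902.
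\bibitem{CF} J.~B.~Conrey and D.~W.~Farmer, \emph{An extension of Hecke's converse theorem}, arXiv:math/9502209.
\bibitem{KP} J.~Kaczorowski and A.~Perelli, \emph{Twists, Euler products and a converse theorem for $L$-functions of degree 2 in the Selberg class}, arXiv:1207.2312.
\bibitem{LZ} J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. \textbf{153} (2001) 191--258.
\bibitem{BC} S.~Bettin and J.~B.~Conrey, \emph{Period functions and cotangent sums}, Algebra Number Theory \textbf{7} (2013) 215--242.
\bibitem{So} A.~D.~Sokal, \emph{An improvement of Watson's theorem on Borel summability}, J. Math. Phys. \textbf{21} (1980) 261--263.
\bibitem{Br} R.~W.~Bruggeman, \emph{Automorphic forms, hyperfunction cohomology, and period functions}, J. Reine Angew. Math. \textbf{492} (1997) 1--39.
\bibitem{Ap} T.~M.~Apostol, \emph{Introduction to Analytic Number Theory}, Springer, 1976.
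\bibitem{El} P.~D.~T.~A.~Elliott, \emph{A mean-value theorem for multiplicative functions}, Proc. London Math. Soc. \textbf{31} (1975) 418--438.
\bibitem{DD} H.~Daboussi and H.~Delange, \emph{On multiplicative arithmetical functions whose modulus does not exceed one}, J. London Math. Soc. \textbf{26} (1982) 245--264.
\bibitem{KM} R.~Kashaev and M.~Mari\~no, \emph{Operators from mirror curves and the quantum dilogarithm}, Commun. Math. Phys. \textbf{346} (2016) 967--994.
\bibitem{LW} D.~Leitmann and D.~Wolke, \emph{Periodische und multiplikative zahlentheoretische Funktionen}, Monatsh. Math. \textbf{81} (1976) 279--289.
\end{thebibliography}

\end{document}
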